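\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Cox{\hfill$\square$\medskip}
\def\pf{\noindent{\sc Proof:} }
\def\ee{\epsilon}
\def\cc{{\vec c}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\cal F}}
\def\one{{\bf 1}}
\def\Ts{T^{\rm split}}
\def\Tt{T^{\rm trap}}

\begin{document}

\begin{center}
{\large\bf The lifetime of the connected phase in a discounted reinforcement model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:}\\
Reinforcement with forgetting can make a trap inevitable and yet very slow
to arrive. Pemantle and Skyrms showed this for Three's Company, in which
$N$ players form trios and the past is discounted by $1-x$ at each step:
with probability bounded away from zero, every pair still meets after time
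$\exp(c_N/x)$. We find the asymptotic law of the time $T$ at which the first
pair stops meeting. As $x\to0$, the ratio $T/\E T$ becomes exponentially
distributed, and $x\log\E T$ converges to a constant $\Gamma_N$ given by a
variational formula. These constants are bounded away from zero and infinity
uniformly in $N$. Moreover, for an absolute constant $c_*>0$, we have
$T>\exp(c_*/x)$ with probability tending to one, uniformly over populations
of size up to $\exp(c_*/x)$.

\section{Introduction}

In a reinforcement model, an action becomes more likely each time it is
taken. Such models describe learning in games~\cite{RE95} and the formation
of social networks~\cite{SP00}; see~\cite{Pem07} for a survey. If old
experience is discounted, an action that is neglected for long enough may
never be taken again. A network built in this way can therefore fall apart
even though its mean motion pulls it together.

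Pemantle and Skyrms~\cite{PS04a,PS04b} studied this conflict in a model
called Three's Company. They proved that the population eventually separates
into small cliques. They also proved that, with probability bounded below,
this takes a time at least exponential in $1/x$, where $1-x$ is the discount
factor. Their argument linearizes the mean motion at the uniform network.
The constants it produces are unspecified and depend on the population size,
and there is no matching upper bound. They obtained the true exponential
rate only for a one-dimensional process. We know of no later sharpening of
their theorem.

Related lower bounds hold for absorbed Markov chains that follow a dynamical
system with an interior attractor; see Faure and Schreiber~\cite{FS14} and
Marmet~\cite{Mar13}, who start the chain from a quasi-stationary
distribution. For exit from a domain, the exponential rate is given by the
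theory of Freidlin and Wentzell~\cite{FW84}, and exponential limit laws go
back to~\cite{Day83,CGOV84}. We follow the general plan of these works, but
their theorems do not settle the present problem. No weight in Three's
Company ever reaches zero, and the time of trapping is not a stopping time.
The transition probabilities degenerate near the traps. Above all, one must
rule out other attractors, which a linearization cannot do.

Our purpose is to find the rate and the limit law, and to remove the
dependence on population size. Section~\ref{s:model} gives the model and the
results. In Section~\ref{s:mean} we show that the uniform network attracts
every connected network. The Lyapunov function is the sum of logarithms
familiar from population dynamics~\cite{HS98}; the inequality that makes it
work here appears to be new. Section~\ref{s:ld} computes the cost of nearly
disconnecting the network, and Section~\ref{s:law} deduces the limit law.
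The last section treats large populations by a separate argument, which uses
matrix concentration to show that the network remains an expander.

\section{Three's Company: the model and the results}\label{s:model}

Fix $N\ge6$ and $x\in(0,1)$. A weight vector $w$ is indexed by the edges of
the complete graph on $\{1,\dots,N\}$, and is also regarded as a symmetric
matrix with zero diagonal. For distinct $i,j,k$ put
\begin{equation}\label{e:p}
d_i=\sum_j w_{ij},\qquad Z_i=\sum_{j<k}w_{ij}w_{ik},\qquad
p_i(\{i,j,k\};w)=\frac{w_{ij}w_{ik}}{Z_i}.
\end{equation}
For a trio $S$, let $\chi_S$ be the indicator of its three edges. Initially
$W_e(0)=1$ for every edge $e$. Let $\F_t$ be generated by the choices made
before step $t$. Given $\F_t$, the players independently choose trios
$U(i,t)$ with laws $p_i(\cdot\,;W(t))$, and
$$W(t+1)=(1-x)W(t)+\xi_t,\qquad \xi_t:=\sum_i\chi_{U(i,t)}.$$
The pair $e$ {\em meets} at step $t$ if $\xi_t(e)>0$.

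\medskip\noindent{\bf Remark:} Rule~(\ref{e:p}) is the one described in
words in~\cite{PS04a,PS04b}, and the one for which the proof
in~\cite[Section~4]{PS04a} is carried out. The displayed definition in those
papers has an extra factor $w_{jk}$, which we take to be a misprint. That
factor would double the eigenvalue $2N(N-3)/(3(N-1)(N-2))$ computed there,
and so make the uniform network unstable.\medskip

Let $T_e$ be the least $t\ge0$ such that $e$ meets at no step $r\ge t$. For a
nonempty proper set $A$ of players, the {\em cut} $\partial A$ is the set of
edges from $A$ to its complement. It is {\em crossed} when one of these
pairs meets. Put $T_A=\max_{e\in\partial A}T_e$ and
$$T=\min_eT_e,\qquad \Ts=\min_AT_A,\qquad \Tt=\max\{T_A:T_A<\infty\},$$
with $\max\emptyset=0$. Thus $T>t$ means that every pair meets again at or
after step $t$, and $T\le\Ts$. The population first divides for good at time
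$\Ts$, and from time $\Tt$ all play is within the final cliques. The result
to be improved is the following.

\begin{thm}[{\cite[Theorem~2.2]{PS04a}}]\label{t:PS}
For each $N\ge6$ there are $\delta,c_N>0$ such that
$\P(T>\exp(c_N/x))\ge\delta$.
\end{thm}

To define the true rate, let $\cc$ be the vector with all coordinates
$6/(N-1)$, and let $m(w)=\min_Aw(\partial A)$ be the least weight of a cut.
A {\em control} on $[0,\Lambda]$ is a measurable family of probability
measures $\nu_i(u,\cdot)$ on the trios containing $i$, for $1\le i\le N$.
Given a starting point, it determines a path $\varphi$ and a cost $I$ by
\begin{equation}\label{e:cost}
\dot\varphi=\sum_{i,S}\nu_i(u,S)\chi_S-\varphi,\qquad
I=\int_0^\Lambda\sum_{i,S}\nu_i(u,S)
\log\frac{\nu_i(u,S)}{p_i(S;\varphi(u))}\,du .
\end{equation}
Let $V(\eta)$ be the infimum of $I$ over all $\Lambda$ and all controls with
$\varphi(0)=\cc$ and $m(\varphi(\Lambda))\le\eta$. It increases as $\eta$
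decreases. Define
$$\Gamma_N:=\lim_{\eta\downarrow0}V(\eta).$$

\begin{thm}\label{t:law}
For each $N\ge6$ we have $0<\Gamma_N<38$, and as $x\to0$,
$$x\log\E T\to\Gamma_N,\qquad \P(T>a\,\E T)\to e^{-a}\quad\text{for all }a>0.$$
The same holds for $\Ts$, and $\E\Ts/\E T\to1$.
\end{thm}

So the probability in Theorem~\ref{t:PS} tends to $1$ if $c_N<\Gamma_N$ and
to $0$ if $c_N>\Gamma_N$. The next result shows that one constant serves for
all populations, even exponentially large ones.

\begin{thm}\label{t:unif}
There is an absolute constant $c_*>0$ such that $\Gamma_N>c_*$ for all
$N\ge6$ and
$$\lim_{x\to0}\ \sup_{6\le N\le\exp(c_*/x)}\P\big(T\le\exp(c_*/x)\big)=0.$$
\end{thm}

\begin{cor}\label{c:trap}
If $N\le8$ then $\Tt=\Ts$. For every $N\ge6$ and $\ee>0$, with probability
tending to $1$ as $x\to0$,
$$\Gamma_N-\ee\le x\log\Tt\le\max_{6\le k\le N}\Gamma_k+\ee .$$
\end{cor}

We have no closed form for $\Gamma_N$. Nor do we know whether it increases
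with $N$, which would make the two bounds in the corollary agree for all $N$.

\section{The mean motion}\label{s:mean}

Until Section~\ref{s:unif}, $N$ is fixed. The letters $C,\kappa$ denote
positive constants that may depend on $N$ and on other fixed parameters, but
not on $x$ or the state. Throughout, $|\cdot|$ is the Euclidean norm and
$L:=\lceil x^{-2}\rceil$.

The total weight at time $t$ is $3Ns_t$, where $s_0=(N-1)/6$ and
$s_{t+1}=(1-x)s_t+1$. The normalized state $w_t=W(t)/s_t$ satisfies
$$w_0=\cc,\qquad w_{t+1}=w_t+\gamma_t(\xi_t-w_t),\qquad\gamma_t:=1/s_{t+1}.$$
By induction, $\min\{s_0+t/2,\,1/(2x)\}\le s_t\le s_0+t$. Hence
\begin{equation}\label{e:gamma}
\frac1{s_0+t+1}\le\gamma_t\le2x+\frac2{s_0+t+1}.
\end{equation}
The compact convex set
$$K=\Big\{w\ge0:\ \sum_ew_e=3N,\ \ d_i\ge2\text{ and }w_{ij}\le d_i/2
\text{ for all }i,j\Big\}$$
contains $\cc$ and every possible value of $\xi_t$, so $w_t\in K$ always. On
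$K$ we have $1\le d_i^2/4\le Z_i\le d_i^2/2$. In particular the $p_i$ are
smooth there, and
\begin{equation}\label{e:pick}
\frac{w_{ij}}{d_i}\le\P(i\text{ chooses }j)=\frac{w_{ij}(d_i-w_{ij})}{Z_i}\le2w_{ij}.
\end{equation}
It follows that a cut $\partial A$ is crossed in one step with probability
at most $4w(\partial A)$.

We write $\P_w$ for the law of the choices when $W(0)=w/x$. If $w\in K$,
then under $\P_w$ we have $\gamma_t\equiv x$, and $w_t$ is a
time-homogeneous Markov chain started at $w$.

The mean of $\xi_t$ in state $w$ is $F(w)\in K$, where for $i\ne j$
\begin{equation}\label{e:F}
F_{ij}=\frac{w_{ij}(d_i-w_{ij})}{Z_i}+\frac{w_{ij}(d_j-w_{ij})}{Z_j}
+\sum_k\frac{w_{ik}w_{kj}}{Z_k}.
\end{equation}
Put $b(w)=F(w)-w$, and let $\phi_u$ be the flow of $\dot w=b(w)$ on $K$. By
symmetry, $b(\cc)=0$. For $w\in K$ with positive coordinates, define
$$\Phi(w)=-\sum_e\log(w_e/c_e),\qquad G(w)=\sum_e\frac{b_e(w)}{w_e}.$$
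Then $\Phi\ge0$ by concavity, and $\dot\Phi=-G$ along the flow.

\begin{pr}\label{p:lyap}
If $w\in K$ has positive coordinates, then $G(w)\ge\kappa|w-\cc|^2$.
\end{pr}

\pf Let $z_i=Z_i^{-1/2}$. The first two terms of~(\ref{e:F}) contribute to
$\sum_eF_e/w_e$ the amount
$$(N-2)\sum_id_iz_i^2=(N-2)\sum_{i<j}w_{ij}(z_i^2+z_j^2).$$
The last term contributes $t_i+t_j+t_k$ for each trio $\{i,j,k\}$, where
$t_k=z_k^2w_{ik}w_{kj}/w_{ij}$ and $t_i,t_j$ are defined symmetrically.
Since $\sqrt{t_it_j}=w_{ij}z_iz_j$,
$$t_i+t_j+t_k\ge w_{ij}z_iz_j+w_{ik}z_iz_k+w_{jk}z_jz_k .$$
Each edge lies in $N-2$ trios. Using this, and then the Cauchy--Schwarz
inequality with $\sum_e w_e=3N$, we get
\begin{align*}
\sum_e\frac{F_e}{w_e}&\ge(N-2)\sum_{i<j}w_{ij}(z_i^2+z_iz_j+z_j^2)\\
&\ge\frac{3(N-2)}4\sum_{i<j}w_{ij}(z_i+z_j)^2
\ \ge\ \frac{N-2}{4N}\Big(\sum_id_iz_i\Big)^2 .
\end{align*}
Now $2Z_i=\frac{N-2}{N-1}d_i^2-Q_i$, where
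$Q_i=\sum_{j\ne i}(w_{ij}-d_i/(N-1))^2$. Thus
$d_iz_i\ge\sqrt{2(N-1)/(N-2)}+\kappa Q_i$ on $K$, and so
$\sum_eF_e/w_e\ge\binom N2+\kappa\sum_iQ_i$. The quadratic form $\sum_iQ_i$
vanishes only on multiples of $\cc$. It is therefore at least
$\kappa|w-\cc|^2$ on $K$. \Cox

Let $B(\delta)=\{w\in K:|w-\cc|\le\delta\}$.

\begin{lem}\label{l:flow}
There is $\delta_0>0$ such that $B(\delta_0)$ lies in the relative interior
of $K$ and
\begin{equation}\label{e:contract}
\langle w-w',b(w)-b(w')\rangle\le-\kappa|w-w'|^2\qquad(w,w'\in B(\delta_0)).
\end{equation}
Also $\phi_u(w)\to\cc$ as $u\to\infty$, uniformly on $\{w\in K: m(w)\ge\eta\}$,
for every $\eta>0$.
\end{lem}

\pf Since $\sum_eb_e=0$ on $K$, we have
$$G(\cc+h)=\sum_eb_e\Big(\frac1{c_e+h_e}-\frac1{c_e}\Big)
=-\Big(\frac{N-1}6\Big)^2\langle h,Db(\cc)h\rangle+O(|h|^3).$$
By Proposition~\ref{p:lyap}, $\langle h,Db(\cc)h\rangle\le-\kappa|h|^2$ when
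$\sum_e h_e=0$. Continuity of $Db$ gives~(\ref{e:contract}).

If $m(w)>0$, the support of $w$ is connected. Along the flow,
$\dot w_{ij}\ge-w_{ij}+w_{ik}w_{kj}/Z_k$. By induction on distance in the
support, all coordinates are positive at all positive times. So $\Phi$ is
bounded on the compact set $\phi_1(\{m\ge\eta\})$. By
Proposition~\ref{p:lyap}, orbits from this set enter $B(\delta_0)$ within a
bounded time, after which~(\ref{e:contract}) applies. \Cox

\begin{lem}\label{l:track}
Let $0<\delta\le\delta_0$ and $\bar\gamma_r=\sup_{k\ge r}\gamma_k$.
\begin{enumerate}
\item[(i)] On $\{w_t\in B(\delta)\}$, the conditional probability of leaving
$B(2\delta)$ by time $t'$ is at most $C\sum_{r=t}^{t'}e^{-\kappa/\bar\gamma_r}$.
\item[(ii)] For $\eta>0$ there is $\Lambda$ such that
$\P_w(w_{\lfloor\Lambda/x\rfloor}\notin B(\delta))\le Ce^{-\kappa/x}$
whenever $w\in K$ and $m(w)\ge\eta$.
\end{enumerate}
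\end{lem}

\pf This is the usual comparison with the flow~\cite{Ben99}. Consider steps
$r,r+1,\dots$ whose sizes sum to at most $\Lambda$. Their squared sizes sum
to at most $\Lambda\bar\gamma_r$. By Azuma's inequality, the partial sums of
$\gamma_k(\xi_k-F(w_k))$ stay below any fixed positive number, except with
probability $Ce^{-\kappa/\bar\gamma_r}$. By Gronwall's inequality, with the
same exceptional probability, the process stays within a prescribed $\ee$ of
the orbit of $w_r$ over these steps. Part~(ii) now follows from
Lemma~\ref{l:flow}. For~(i), divide time into windows whose step sizes sum
to between $1$ and $2$. Over each window the flow maps $B(\delta)$ into
$B(e^{-\kappa}\delta)$, so we may take $\ee=(1-e^{-\kappa})\delta$. \Cox

The first steps of the game are not small, and need a separate argument.

\begin{lem}\label{l:start}
For the game started from $W_e(0)=1$, we have
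$\P(w_L\in B(\delta_0/2))\to1$ as $x\to0$.
\end{lem}

\pf Let $\delta=\delta_0/8$, and first take $x=0$. The weights never
decrease, so by~(\ref{e:pick}) each pair meets at step $t$ with conditional
probability at least $\kappa/s_t$. By the conditional Borel--Cantelli lemma,
all weights tend to infinity. Once all exceed $M>N$, we have
$\log(1+\xi_t(e)/W_e)\ge(1-N/M)\xi_t(e)/W_e$, and therefore
$$\E(\Phi(w_{t+1})-\Phi(w_t)\mid\F_t)\le\frac1{s_t}
\left[\binom N2-\Big(1-\frac NM\Big)\Big(\binom N2+G(w_t)\Big)\right].$$
For large $M$ this is at most $-\kappa/s_t$ outside $B(\delta)$. Since
$\Phi\ge0$ and $\sum1/s_t=\infty$, optional stopping shows that $w_t$ almost
surely visits $B(\delta)$ at arbitrarily late times.

Given $t_1$ and $\ee$, choose $t_2$ so that a visit occurs in $[t_1,t_2]$
with probability greater than $1-\ee$. The first $t_2$ steps depend
continuously on $x$. So for small $x$ the discounted game visits
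$B(2\delta)$ during $[t_1,t_2]$ with probability greater than $1-\ee$. By
Lemma~\ref{l:track}(i) and~(\ref{e:gamma}), it then stays in $B(4\delta)$
until time $L$, except with probability at most
$C\sum_{r\ge t_1}e^{-\kappa r}+CLe^{-\kappa/x}$. Let $x\to0$, and then
$t_1\to\infty$ and $\ee\to0$. \Cox

\section{The cost of weakening a cut}\label{s:ld}

\begin{lem}\label{l:38}
For all $N\ge6$, $\Gamma_N\le3\pi^2/2+45/2<38$.
\end{lem}

\pf Let players $1,2,3$ always choose $A=\{1,2,3\}$, and let the others
choose uniformly among trios disjoint from $A$. At time $u$, edges of
$\partial A$ have weight $y=6e^{-u}/(N-1)$, which tends to $0$. Edges inside
$A$ have a common weight $a\ge3(1-e^{-u})$. The remaining edges have a
common weight $a'\ge6/(N-1)$. A player in $A$ incurs cost at rate
$$\log\frac{Z_i}{a^2}\le2\log\Big(1+\frac{(N-3)y}a\Big)
\le2\log\frac{1+e^{-u}}{1-e^{-u}},$$
and the integral of the right side over $(0,\infty)$ is $\pi^2/2$. With
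$k=N-4\ge2$, each of the other $k+1$ players incurs cost at rate
$$\log\Big(1+\frac{3ka'y+3y^2}{\binom k2a'^2}\Big)
\le\frac{6e^{-u}}{k-1}+\frac{6e^{-2u}}{k(k-1)} .$$
Their total cost is at most
$(k+1)\big(\frac6{k-1}+\frac3{k(k-1)}\big)\le\frac{45}2$. \Cox

Weights decay at a bounded rate. Over a bounded interval of rescaled time,
the degeneracy of the $p_i$ is therefore not felt.

\begin{lem}\label{l:ldp}
Fix $\Lambda$, and let $w^x\in K$ converge to a point $w$ with positive
coordinates. Under $\P_{w^x}$, the paths
$(w_{\lfloor u/x\rfloor})_{u\le\Lambda}$ satisfy the large deviation
principle in the uniform norm, with speed $1/x$. The rate of a path is the
least cost~(\ref{e:cost}) of a control producing it from $w$.
\end{lem}

\pf Let $X^x_{i,S}(u)$ be $x$ times the number of times $i$ chooses $S$
before step $u/x$, linearly interpolated. Then $X^x$ lies in the compact set
${\cal X}$ of indefinite integrals $X=\int\nu$ of controls. Suppose first
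that all choices are independent and uniform. Mogulskii's
theorem~\cite[Theorem~5.1.2]{DZ98} then says that $X^x$ satisfies the large
deviation principle in the uniform norm with rate
$I_0(X)=\int\sum_{i,S}\nu_i(u,S)\log\big(\binom{N-1}2\nu_i(u,S)\big)\,du$.

The path $\varphi_X$ in~(\ref{e:cost}) depends continuously on $X$. The
rescaled process is within $o(1)$ of $\varphi_{X^x}$, uniformly over
outcomes, and all coordinates of $\varphi_X$ are at least
$e^{-\Lambda}\min_ew_e$. So the density of the true law with respect to the
uniform one is $\exp((\Psi(X^x)+o(1))/x)$, again uniformly, where
$$\Psi(X)=\int_0^\Lambda\sum_{i,S}
\log\Big(\tbinom{N-1}2p_i(S;\varphi_X(u))\Big)\,dX_{i,S}(u).$$
The integrand is uniformly Lipschitz in $u$ and continuous in $X$, so $\Psi$
is continuous on ${\cal X}$. Tilting by a bounded continuous function
subtracts it from the rate (Varadhan's lemma, \cite[Section~4.3]{DZ98}).
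Thus $X^x$ has rate $I_0-\Psi=I$ under the true law, and the contraction
principle finishes the proof. \Cox

Let $\tau_\eta$ be the first time $t$ at which $m(w_t)\le\eta$.

\begin{pr}\label{p:hit}
Fix $\ee>0$ and $0<\eta<m(\cc)$. For all small $x$,
\begin{align}
\P_w(\tau_\eta\le L)&\ge e^{-(\Gamma_N+\ee)/x}&&\text{for all }w\in K,\label{e:lower}\\
\P_\cc(\tau_\eta\le t)&\le(t+1)e^{-(V(\eta)-\ee)/x}&&\text{for all }t\ge0.\label{e:upper}
\end{align}
Moreover $\Gamma_N>0$.
\end{pr}

\pf We first check that moving near $\cc$ is cheap. Summing over trios in
$\{1,\dots,5\}$, the indicator of the edge $\{1,2\}$ equals
$$\frac13\Big(\chi_{\{3,4,5\}}+\sum_{S\supset\{1,2\}}\chi_S\Big)
-\frac16\sum_{|S\cap\{1,2\}|=1}\chi_S .$$
So the $\chi_S$ span the edge space, and the differences $\chi_S-\chi_{S'}$
with $S\cap S'\ne\emptyset$ span the vectors of sum zero. Hence every point
of $K$ within $O(\delta)$ of $\cc$ equals $\sum\nu_i(S)\chi_S$ for some
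$\nu$ within $O(\delta)$ of uniform. The segment between two points of
$B(\delta)$ can therefore be traversed in unit time at cost $O(\delta)$. Fix
$\delta$ so that this cost is below $\ee/4$ and $m>\eta$ on $B(\delta)$.

For~(\ref{e:lower}) we may assume $m(w)>\eta$. By Lemma~\ref{l:track}(ii),
the chain reaches $B(\delta)$ in $O(1/x)$ steps with probability at least
$1/2$. From any point there, a control of fixed duration and cost at most
$\Gamma_N+\ee/2$ leads through $\cc$ to $\{m\le\eta/2\}$. Apply the lower
bound of Lemma~\ref{l:ldp} to the open set of paths ending in $\{m<\eta\}$.
The bound is uniform over $B(\delta)$, because this set is compact and the
lemma allows the starting point to vary with $x$.

For~(\ref{e:upper}), decompose according to the last visit to $B(\delta)$
before $\tau_\eta$. It suffices to bound, uniformly in $w\in B(\delta)$, the
probability of hitting $\{m\le\eta\}$ before returning to $B(\delta)$.
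Iterate Lemma~\ref{l:track}(ii) a bounded number of times. For $\Lambda$
large, the chance of avoiding both sets at all times $1,\dots,\lfloor\Lambda/x\rfloor$
is then at most $e^{-V(\eta)/x}$. Every controlled path from $B(\delta)$ to
$\{m\le\eta\}$ costs at least $V(\eta)-\ee/4$. By Lemma~\ref{l:ldp}, the
chance that $\tau_\eta\le\Lambda/x$ is at most $e^{-(V(\eta)-\ee/2)/x}$.
This proves~(\ref{e:upper}).

Finally, take $\eta=m(\cc)/2$. By Lemma~\ref{l:track}(i),
$\P_\cc(\tau_\eta>e^{\kappa/x})\to1$ for some $\kappa>0$. Iterating
(\ref{e:lower}) gives $\P_\cc(\tau_\eta>e^{(\Gamma_N+2\ee)/x})\to0$ for every
$\ee>0$. Hence $\Gamma_N\ge\kappa$. \Cox

\section{Proof of Theorem~\ref{t:law}}\label{s:law}

Two copies of the game with different initial weights need never occupy the
same state. We compare their choices instead. Let
$K^*=\{aw:w\in K,\ 1/2\le a\le2\}$. This set is convex, and $xW(t)$ remains
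in it if it starts there. Write $B=B(\delta_0/2)$.

\begin{lem}\label{l:couple}
The following bounds hold for total variation distances between laws of
infinite sequences of choices.
\begin{enumerate}
\item[(i)] For $v,v'\in K^*$, $\|\P_v-\P_{v'}\|\le C|v-v'|/x$.
\item[(ii)] For $v,v'\in B(\delta_0)$, $\|\P_v-\P_{v'}\|\le C|v-v'|/\sqrt x$.
\item[(iii)] For $v,v'\in B$, the laws under $\P_v$ and $\P_{v'}$ of the
choices from step $L$ onward are at distance $O(\sqrt x)$.
\end{enumerate}
\end{lem}

\pf Let $\lambda_t=(1-x)^t$. After $t$ identical steps, the two values of
$xW(t)$ differ by $\lambda_t(v-v')$. The $p_i$ are Lipschitz on $K^*$, so
coupling step by step gives~(i).

For~(ii), let $w,w'$ be the states after $t$ identical steps, with choice
probabilities $p,p'$. Every coordinate of $w'$ is at least
$\kappa\lambda_t$, so the ratios $w_e/w'_e$ are bounded. For $S=\{i,j,k\}$,
$$\Big|\frac{p_i(S)}{p_i'(S)}-1\Big|\le
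\frac{C\lambda_t|v-v'|}{\min(w'_{ij},w'_{ik})},\qquad
p'_i(S)\le C\min(w'_{ij},w'_{ik}).$$
The relative entropy of step $t$ is therefore at most
$\sum_{i,S}p_i'(S)(p_i(S)/p_i'(S)-1)^2\le C\lambda_t|v-v'|^2$. Sum over $t$
and apply Pinsker's inequality.

For~(iii), couple each step maximally and put $D_t=w_t-w'_t$. The choices at
step $t$ disagree with probability at most $C|D_t|$. While both states are
in $B(\delta_0)$, inequality~(\ref{e:contract}) gives, for small $x$,
$$\E(|D_{t+1}|^2\mid\F_t)\le(1-2\kappa x+Cx^2)|D_t|^2+Cx^2|D_t|
\le(1-\kappa x)|D_t|^2+C'x^3 .$$
By Lemma~\ref{l:track}(i), both stay in $B(\delta_0)$ until time $L$, except
with probability $CLe^{-\kappa/x}$. Hence $\E|D_L|^2=O(x^2)$, and we may
apply~(ii) at time $L$. \Cox

\noindent{\sc Proof of Theorem~\ref{t:law}:} The bounds on $\Gamma_N$ were
proved in Section~\ref{s:ld}. The rest is in four steps.

\medskip\noindent{\em Step 1: the exponential rate.}
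Let $\theta$ be the first $t\ge L$ such that some cut is crossed at none of
the steps $t-L,\dots,t-1$. This is a stopping time, and $\theta\le\Ts+L$.
Choose such a cut, and let $\rho\ge\theta$ be the step at which it is next
crossed, with $\rho=\infty$ if there is none. By~(\ref{e:pick}), the
conditional probability that $\rho=\theta+k$ is at most $C(1-x)^{L+k}$. So,
uniformly in $v\in K^*$,
\begin{equation}\label{e:rho}
\P_v(\Ts>\theta)\le\P_v(\rho<\infty)\le\E_v(\rho+1-\theta;\,\rho<\infty)
\le\ee_x:=Cx^{-2}(1-x)^L\to0 .
\end{equation}
If $w\in K$ has a cut of weight at most $\eta\le1/8$, then under $\P_w$ that
cut is never crossed with probability at least
\begin{equation}\label{e:silent}
\prod_{t\ge0}(1-4\eta(1-x)^t)\ge e^{-8\eta/x}.
\end{equation}
(Compare the boundary hypothesis in~\cite{Mar13}.) Together with
(\ref{e:lower}), this shows that
$\P_w(\theta\le2L)\ge e^{-(\Gamma_N+\ee+8\eta)/x}$ for all $w\in K$. Iterate
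over blocks of $2L$ steps. As $\ee$ and $\eta$ are arbitrary, we obtain, for
every $\ee>0$,
\begin{equation}\label{e:thetaup}
\sup_{w\in K}\P_w\big(\theta>e^{(\Gamma_N+\ee)/x}\big)\to0 .
\end{equation}
Conversely, for small $x$ the event $\Ts\le t$ forces $\tau_\eta\le t+L$.
Taking $\eta$ small in~(\ref{e:upper}) gives
\begin{equation}\label{e:splitlow}
\P_\cc\big(\Ts>e^{(\Gamma_N-\ee)/x}\big)\to1 .
\end{equation}

\noindent{\em Step 2: an undivided network is near $\cc$.}
Let $R=\lceil e^{\alpha/x}\rceil$. Here $\alpha\in(0,\Gamma_N)$ is so small
that, by Lemma~\ref{l:track}(i), a chain started in $B(\delta_0/4)$ stays in
$B$ for $R$ steps with probability $1-o(1)$. We claim that, uniformly in
$w\in K$ and $t\ge R$, the three events
\begin{equation}\label{e:three}
\{w_t\in B\},\qquad\{T>t\},\qquad\{\Ts>t\}
\end{equation}
differ by events of $\P_w$-probability $o(1)$.

From a state in $B$, all weights stay above a positive constant for $1/x$
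steps. By~(\ref{e:pick}), every pair meets during these steps with
probability $1-o(1)$. So the first event implies the second up to $o(1)$,
and the second always implies the third.

It remains to bound $\P_w(\Ts>t,\,w_t\notin B)$. By the Markov property at
time $t-R$, we may take $t=R$. Fix $\eta<\min(\alpha,1)/8$. Apply
Lemma~\ref{l:track}(ii) if the current state has $m\ge\eta$, and
(\ref{e:silent}) otherwise. In either case, with probability at least
$e^{-8\eta/x}$, the next $L$ steps visit $B(\delta_0/4)$ or leave some cut
uncrossed. So with probability $1-o(1)$, either $\theta\le R$ or the chain
visits $B(\delta_0/4)$ by time $R$. Up to probability $o(1)$, the former
gives $\Ts\le R$ by~(\ref{e:rho}), and the latter gives $w_R\in B$. The
claim follows.

\medskip\noindent{\em Step 3: loss of memory.}
Put $g(t)=\P_\cc(T>t)$. The event $\{T>t\}$ depends only on the choices from
step $t$ onward. Hence $\P_w(T>t+s\mid\F_t)=\P_{w_t}(T>s)$. For $s\ge L$,
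Lemma~\ref{l:couple}(iii) shows that this is $g(s)+o(1)$ on $\{w_t\in B\}$.
With~(\ref{e:three}) we get
\begin{equation}\label{e:mult}
\P_w(T>t+s)=\P_w(T>t)\,g(s)+o(1),
\end{equation}
uniformly in $w\in K$ and $s,t\ge R$.

Let $\mu$ be the least $t$ with $g(t)\le1/e$. By
(\ref{e:rho}) and (\ref{e:thetaup})--(\ref{e:three}), we have
$x\log\mu\to\Gamma_N$ and $g(R)\to1$. In particular $R=o(\mu)$. Taking $s=R$
in~(\ref{e:mult}) and using monotonicity gives $g(t+1)=g(t)+o(1)$ for
$t\ge R$, and so $g(\mu)\to1/e$. Now~(\ref{e:mult}) yields
$g(\lfloor a\mu\rfloor)\to e^{-a}$ for rational $a>0$, and hence for all
$a>0$. By Lemma~\ref{l:couple}(iii) and~(\ref{e:three}), both $T/\mu$ and
$\Ts/\mu$ converge in law to a standard exponential under $\P_w$, uniformly
in $w\in B$.

\medskip\noindent{\em Step 4: the original game, and expectations.}
Let $K_x=\{aw:w\in K,\ |a-1|\le(1-x)^L\}$. This set is also preserved by the
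evolution of $xW(t)$. Since $xs_t-1=(1-x)^t(xs_0-1)$, the original game has
$xW(L)\in K_x$ for small $x$. By Lemma~\ref{l:couple}(i), its choices from
step $L$ onward have a conditional law within $o(1)$ of $\P_{w_L}$. By
Lemma~\ref{l:start}, the limit laws of Step~3 hold for the original game.

It remains to prove that $\Ts/\mu$ is uniformly integrable as $x\to0$. By
(\ref{e:three}), (\ref{e:mult}) and Lemma~\ref{l:couple}(i),
$\P_v(\Ts>R+\mu)\le1/e+o(1)$ uniformly in $v\in K_x$. Hence
$\P_v(\theta>2\mu)\le1/2$, and by iteration
$\P_v(\theta>2k\mu)\le2^{-k}$. Let $M_n=\sup_{v\in K_x}\E_v(\Ts\wedge n)$.
Restarting at time $\rho+1$ and using~(\ref{e:rho}) gives
$M_n\le4\mu+\ee_x+\ee_xM_n$, so $M_n\le5\mu$ for all $n$. The same restart
then gives
$$\E_v(\Ts-\theta)^+\le\ee_x(1+5\mu)=o(\mu).$$
Thus $\Ts/\mu$ is uniformly integrable, and so is $T/\mu$. It follows that
$\E T\sim\E\Ts\sim\mu$, which completes the proof. \Cox

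\noindent{\sc Proof of Corollary~\ref{c:trap}:} A set of players that
eventually plays only within itself has at least three members. Two distinct
cuts with $T_A<\infty$ would produce three disjoint such sets, which is
impossible if $N\le8$. This proves the first assertion. The lower bound
follows from $\Tt\ge\Ts$.

We prove the upper bound under $\P_w$, uniformly in $w\in K$, by induction on
the population size. For sizes $3,4,5$ every cut is crossed at every step,
so $\Tt=0$. For $N\ge6$, wait until time $\theta$, which is bounded
by~(\ref{e:thetaup}). The state $w_\theta$ is within $C(1-x)^L$ of a convex
combination $\tilde w$ of increments that do not cross the chosen cut. By
Lemma~\ref{l:couple}(i), we may replace $w_\theta$ by $\tilde w$ at a cost of
$o(1)$ in probability. From $\tilde w$, the two sides play independent
smaller games, each started in its own set $K$. The remaining time to
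trapping is at most the larger of their trapping times, and the induction
hypothesis applies. Step~4 transfers the bound to the original game. \Cox

\section{Proof of Theorem~\ref{t:unif}}\label{s:unif}

In this section all constants are independent of $N$ and $x$. We use the
spectral norm $\|\cdot\|$ for matrices and the maximum norm $|\cdot|_\infty$
for vectors indexed by players. Let $\one$ be the all-ones vector, let
$J=\one\one^{\sf T}/N$, and put
$$h_t=w_t-6J,\qquad f_t=w_t\one-6\cdot\one,\qquad y_t=w_tf_t/6 .$$
The vector $f_t$ records the deviations of the degrees from $6$. Its drift
is not a contraction in the maximum norm, but that of $y_t$ is, and this is
the reason for introducing $y_t$. For a small absolute constant $\ee$, let
$$\tau=\inf\{t:\ \|h_t\|>\ee\ \text{ or }\ |f_t|_\infty>\ee^{3/2}\}.$$

We need the matrix Freedman inequality of Oliveira~\cite{Oli09}, in the form
of Tropp~\cite[Theorem~1.2]{Tro11}. Let $X_k$ be a finite sequence of
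symmetric $d\times d$ martingale differences. Suppose that $\|X_k\|\le r$ and
$\|\sum_k\E_{k-1}X_k^2\|\le\sigma^2$ almost surely. Then
\begin{equation}\label{e:freedman}
\P\Big(\Big\|\sum_kX_k\Big\|\ge u\Big)\le2d\exp\Big(-\frac{u^2/2}{\sigma^2+ru/3}\Big).
\end{equation}

\begin{pr}\label{p:expander}
For $\ee$ small enough there are $C,\kappa>0$ such that, for all
$N\ge36/\ee^2$, $x\in(0,1)$ and $n\ge1$,
$$\P(\tau\le n)\le Ce^{-\kappa N}+CNne^{-\kappa/x}.$$
\end{pr}

\pf Constants in $O(\cdot)$ will not depend on $\ee$, although $C$ and
$\kappa$ may.

\medskip\noindent{\em The drift.} Before time $\tau$ we have $5\le d_i\le7$.
Since each row of $J$ has Euclidean norm $N^{-1/2}$, also
\begin{equation}\label{e:rows}
\sum_jw_{ij}^2\le(6/\sqrt N+\ee)^2\le4\ee^2 .
\end{equation}
Thus $1/Z_i=2d_i^{-2}(1+O(\ee^2))$, and~(\ref{e:F}) gives
\begin{equation}\label{e:b}
b=-\tfrac13w+\tfrac1{18}w^2+{\cal E}.
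\end{equation}
Here ${\cal E}$ is symmetric and its absolute row sums are $O(\ee^{3/2})$,
so $\|{\cal E}\|=O(\ee^{3/2})$. We have $w^2=36J+6(Jh+hJ)+h^2$ and
$\|hJ\|\le|f|_\infty$. Therefore
$b=-h/3+O(\ee^{3/2})$ in spectral norm.

Each trio containing $i$ adds $2$ to the degree of $i$. By~(\ref{e:pick}),
(\ref{e:rows}) and $1/d_k=1/6-f_k/36+O(\ee^3)$,
$$(F\one)_i=2+4\sum_k\frac{w_{ik}}{d_k}+O(\ee^2)
=6+\tfrac23f_i-\tfrac23y_i+O(\ee^2).$$
So $(F\one)_i\le7$, and $b\one=-f/3-2y/3+O(\ee^2)$ in the maximum norm.
Combining this with~(\ref{e:b}) gives
$$\tfrac16(bf+wb\one)=-\tfrac23y-\tfrac1{18}wy+O(\ee^2).$$
Write $\zeta_t=\xi_t-F(w_t)$. For $t<\tau$, omitting the subscript $t$ on
the right, we have shown that
\begin{align}
h_{t+1}&=(1-\tfrac13\gamma)h+\gamma\big[\zeta+O(\ee^{3/2})\big],\label{e:h}\\
f_{t+1}&=(1-\tfrac13\gamma)f+\gamma\big[-\tfrac23y+\zeta\one+O(\ee^2)\big],\label{e:f}\\
y_{t+1}&=(1-\tfrac23\gamma)y+\gamma\big[-\tfrac1{18}wy+\tfrac16(\zeta f+w\zeta\one)
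+\tfrac16\gamma(\xi-w)^2\one+O(\ee^2)\big].\label{e:y}
\end{align}
The initial values satisfy $f_0=y_0=0$ and $\|h_0\|=6/(N-1)\le\ee^2$.

\medskip\noindent{\em The noise.} For $a\in\{1/3,2/3\}$ and $r<t$, let
$\beta^a_{r,t}=\gamma_r\prod_{r<k<t}(1-a\gamma_k)$. By telescoping,
$\sum_r\beta^a_{r,t}\le1/a$. By~(\ref{e:gamma}), the product is at most
$((s_0+r+2)/(s_0+t+1))^{1/3}$, and hence
$$\beta_t:=\max_{a,r}\beta^a_{r,t}\le2x+O\big(N^{-2/3}(N+t)^{-1/3}\big).$$
Let $\Delta_r=|\xi_r\one|_\infty$. Call an outcome {\em good} if both of the
following hold.
\begin{enumerate}
\item[(a)] For all $t\le n$ and both values of $a$, the sum
$\sum_{r<t\wedge\tau}\beta^a_{r,t}Y_r$ has norm at most $\ee^2$ when $Y_r$ is
any of $\zeta_r$, $\zeta_r\one$ and $\zeta_rf_r+w_r\zeta_r\one$.
\item[(b)] $\gamma_r(\Delta_r+7)\le\ee^2$ for all $r<n\wedge\tau$.
\end{enumerate}

For (a), reveal the conditionally independent choices in each step one at a
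time. We have $\|\chi_S\|=2$, and $\chi_S^2$ is at most $4$ times the
coordinate projection onto $S$. So the conditional variances of the $N$
contributions to $\zeta_r$ sum to at most $2\,{\rm diag}(F\one)$, which has
norm at most $14$. For coordinate $i$ of either vector sum, the uncentered
contribution of a trio $S$ is bounded in absolute value by
$(\chi_S\one+w\chi_S\one)_i\le16$. The means of these bounds sum over the
players to $(F\one+wF\one)_i\le56$. Thus~(\ref{e:freedman}) applies with
$r$ and $\sigma^2$ both $O(\beta_t)$. We use it with $d=N$ for the matrix
and with $d=1$ for each coordinate. So (a) fails at time $t$ with
probability at most $CNe^{-\kappa/\beta_t}$.

For (b), note that $(\xi_r\one)_i$ is twice a sum of conditionally
independent indicators whose means sum to at most $7/2$. Hence
\begin{equation}\label{e:Delta}
\E(e^{\Delta_r}\mid\F_r)\le CN\qquad\text{on }\{r<\tau\}.
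\end{equation}
As $\gamma_r\le\beta_{r+1}$, (b) fails at step $r$ with probability at most
$CNe^{-\kappa/\beta_{r+1}}$. Summing over times, and adjusting constants,
the probability that the outcome is not good is at most
$$CNne^{-\kappa/x}+CN\sum_{t\ge1}\exp\big(-\kappa N^{2/3}(N+t)^{1/3}\big)
\le CNne^{-\kappa/x}+C'e^{-\kappa N/2}.$$

\noindent{\em Closing the estimates.} Suppose the outcome is good. By (b),
for $r<n\wedge\tau$,
$$\big|\gamma_r((\xi_r-w_r)^2\one)_i\big|\le\ee^2\big((\xi_r\one)_i+7\big)
\le\ee^2\big((\zeta_r\one)_i+14\big).$$
By (a), the sum of these terms against the weights $\beta^{2/3}_{r,t}$ is
$O(\ee^2)$. Let $Y=\max_{t\le n\wedge\tau}|y_t|_\infty$. Solving~(\ref{e:y})
and using $|wy|_\infty\le7|y|_\infty$ gives
$$Y\le\tfrac32\cdot\tfrac7{18}\,Y+O(\ee^2),\qquad\text{so}\qquad Y=O(\ee^2).$$
For $t\le n\wedge\tau$, (\ref{e:f}) then gives $|f_t|_\infty=O(\ee^2)$, and
(\ref{e:h}) gives $\|h_t\|=O(\ee^{3/2})$. If $\ee$ is small enough, these
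bounds rule out $\tau\le n$. \Cox

Fix such an $\ee\le1/10$. When $N$ is much larger than $1/x$, most pairs
have negligible weight, and expansion does not by itself say that they meet.
They do so because a player who chooses two others introduces them, and
thereby shortens paths.

\begin{pr}\label{p:pairs}
Fix $0<\alpha\le1/10$ and let $n=\lceil e^{\alpha/x}\rceil$. For all small
$x$ and all $N$ with $36/\ee^2\le N\le n^{1/10}$,
$$\P(T\le n,\ \tau>2n)\le200\,n^{-1/5}/x .$$
\end{pr}

\pf For small $x$ we have $x/2\le\gamma_r\le2x$ for all $r\ge n$, since
$|xs_r-1|\le N(1-x)^r$. Let $\ell=\lceil\log N\rceil$. Then
$\ell\gamma_r\le1/2$ for $r\ge n$. Fix $i\ne j$ and put
$q_k(w)=(w^k)_{ij}$. Let $\sigma$ be the minimum of $\tau\vee n$, of $2n$,
and of the time just after the first step $r\ge n$ at which $i$ and $j$
meet. Define
$$S_k=\E\sum_{n\le r<\sigma}\gamma_rq_k(w_r).$$
Then $S_0=0$. By~(\ref{e:pick}), $q_1(w_r)$ is at most $7$ times the
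conditional probability of a meeting, so $S_1\le14x$.

Before time $\tau$ we have $Z_k\le25$. By~(\ref{e:F}) and~(\ref{e:rows}),
$F\ge(w^2-{\rm Id})/25$ entrywise. Expand $((1-\gamma)w+\gamma\xi)^k$ and
discard the nonnegative terms of degree two or more in $\xi$. For
$1\le k\le\ell$ and $n\le r<\sigma$, this gives
\begin{equation}\label{e:q}
\E\big(q_k(w_{r+1})-q_k(w_r)\mid\F_r\big)\ge
k\gamma_r\Big(\frac{q_{k+1}}{50}-q_k-\frac{q_{k-1}}{25}\Big)(w_r).
\end{equation}

We next bound $q_k(w_\sigma)$. For $r<\tau$, the row sums of $w_{r+1}$ are
at most $7+\gamma_r\Delta_r$. So $q_k(w_{r+1})\le8^k$ unless
$\gamma_r\Delta_r>1$, and in that case
$$q_k(w_{r+1})\le7^ke^{\Delta_r/2}\le7^ke^{\Delta_r-1/(4x)}.$$
By~(\ref{e:Delta}),
$\E(q_k(w_\sigma);\sigma>n)\le8^k+7^kCNne^{-1/(4x)}\le2\cdot8^k$. Summing
(\ref{e:q}) over $n\le r<\sigma$ now yields
$$S_{k+1}\le50S_k+2S_{k-1}+100\cdot8^k .$$
By induction $S_k\le100^k$ for $k\le\ell$, and so $S_\ell\le100N^5$.

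On the other hand, $q_\ell$ is not small before time $\tau$. Let
$D={\rm diag}(d_i)$. The stochastic matrix $P=D^{-1}w$ is reversible with
stationary probabilities $d_j/(6N)$, and $P\le w$ entrywise. It is similar
to $D^{-1/2}wD^{-1/2}$, which is within $\ee/5$ in norm of a matrix of rank
one. So all eigenvalues of $P$ other than the simple eigenvalue $1$ have
modulus at most $\ee/5$. It follows that
$$q_\ell(w)\ge(P^\ell)_{ij}\ge\frac{d_j}{6N}-\sqrt{d_j/d_i}\,(\ee/5)^\ell\ge\frac1{2N}.$$
Thus $S_\ell\ge x\,\E(\sigma-n)/(4N)$, and $\E(\sigma-n)\le400N^6/x$.

If $T_{\{i,j\}}\le n$ and $\tau>2n$, then $\sigma-n=n$. Markov's inequality
and a sum over pairs bound the probability in the proposition by
$200N^8/(xn)\le200\,n^{-1/5}/x$. \Cox

\noindent{\sc Proof of Theorem~\ref{t:unif}:} Take $\kappa$ from
Proposition~\ref{p:expander} and let $\alpha=\min(\kappa/2,1/10)$. The two
propositions give
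\begin{equation}\label{e:final}
\P(T\le e^{\alpha/x})\le Ce^{-\kappa N}+o(1)\qquad\text{as }x\to0,
\end{equation}
uniformly over $36/\ee^2\le N\le e^{\alpha/(10x)}$. By Theorem~\ref{t:law},
$x\log T\to\Gamma_N$ in probability for fixed $N$. Hence
$\Gamma_N\ge\alpha$ for all $N$ so large that~(\ref{e:final}) applies and
$Ce^{-\kappa N}<1$. The finitely many other $\Gamma_N$ are positive, so we
may choose
$$0<c_*<\min\big\{\alpha/10,\ \inf_{N\ge6}\Gamma_N\big\}.$$
Fix a large $N_1$. Apply Theorem~\ref{t:law} to each $N<N_1$, and
(\ref{e:final}) to $N\ge N_1$. The supremum in the theorem then has upper
limit at most $Ce^{-\kappa N_1}$. Letting $N_1\to\infty$ completes the
proof. \Cox

\end{document}
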